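\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\Lin}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Layer dynamics past singularities]{Layer dynamics past singularities for the multidimensional Cahn--Hilliard / Allen--Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the sharp condition on the weights $\delta(\eps)$, $\mu(\eps)$ under which the Cahn--Hilliard / Allen--Cahn equation in $\R^d$ converges to mean curvature flow for all times. If $\delta/\mu=o(\eps^2|\log\eps|^2)$, then in every dimension, and for all initial data of bounded energy, the energy measures converge along subsequences to an integral Brakke flow with an explicit mobility. Consequently the phases follow the level set flow through singularities, although the equation is of fourth order and has no comparison principle. If $\delta/\mu\to0$ but the condition fails, we construct solutions with two close layers that move faster than any Brakke flow. The threshold comes from the exponentially weak attraction of neighboring layers. The main step is an equipartition estimate with an algebraic rate, which shows that at most points the layers are a distance $c\,\eps|\log\eps|$ or more apart.
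\end{abstract}

\maketitle

\section{Introduction}
\subsection{The equation}
This paper concerns the limit $\eps\to0$ of the Cahn--Hilliard / Allen--Cahn equation
\begin{equation}\label{model}
u_t=-\delta(\eps)\,\Delta\big(\eps^2\Delta u-f(u)\big)+\mu(\eps)\big(\eps^2\Delta u-f(u)\big),\qquad x\in\R^d,\quad t>0 .
\end{equation}
Here $d\ge2$, the weights $\delta(\eps)$, $\mu(\eps)$ are positive, and $f=F'$ with $F(u)=\frac14(1-u^2)^2$. We take initial data with $u_0+1\in H^1\cap L^4$. Our only other assumption on them is a bound, independent of $\eps$, for the free energy
\[
E_\eps(u)=\int_{\R^d}\Big(\frac\eps2|\nabla u|^2+\frac{F(u)}\eps\Big)dx .
\]
The solution exists for all times and is unique; see \S\ref{wp}.

Karali and Katsoulakis \cite{KK} proposed \eqref{model} as a model for surface diffusion combined with adsorption and desorption. For $\delta/\mu$ proportional to $\eps^2$ they derived motion by mean curvature, with a mobility larger than that of the Allen--Cahn equation. Existence theory is in \cite{KN}, and the stochastic equation is treated in \cite{AKM}. Antonopoulou, Karali and Tzirakis \cite{AKT} studied how the weights influence the motion of the layers in one dimension, building on \cite{CP,BX}. With Neumann conditions they obtained slow dynamics of Allen--Cahn type under a spectral condition $\eps^2\mu\ge C_0\delta$.

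For the Allen--Cahn equation itself, the limit in several dimensions is understood for all times. The phases follow the level set flow \cite{ESS}, and the energy converges to an integral Brakke flow \cite{Il93,To}. These proofs use the maximum principle. In dimensions two and three it can be replaced by the theorem of R\"oger and Sch\"atzle \cite{RS}, as in \cite{Sa,MR}; see \cite{LaTa,LT} for recent Brakke limits of second order systems. The Cahn--Hilliard equation has a different limit, the Mullins--Sekerka flow \cite{ABC,Ch}.

We know of no theorem that gives convergence of \eqref{model} to mean curvature flow after the first singularity, for any positive weights. We prove one in every dimension, and we determine exactly for which weights with $\delta/\mu\to0$ it holds.

\subsection{Main results}
Set
\[
n=d-1,\qquad L=|\log\eps|,\qquad \lambda=\sqrt{\delta/\mu},\qquad a=\lambda/\eps .
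\]
The length $\lambda$ is the distance over which a layer exchanges mass with the bulk. Let $q(z)=\tanh(z/\sqrt2)$, $\sigma=\int_\R q'^2\,dz$, and
\[
\kappa=\frac1\sigma\int_\R q'\,(1-a^2\partial_z^2)^{-1}q'\,dz .
\]
By Plancherel's theorem $\kappa$ is comparable to $(1+a)^{-1}$, and $a\kappa\to2/\sigma$ as $a\to\infty$. The mobility of a single layer is $\eps^2\mu/\kappa$. From now on we multiply the time variable by this number, so that \eqref{model} becomes
\begin{equation}\label{eq}
\eps u_t=-\kappa(1-\lambda^2\Delta)w,\qquad w=-\eps\Delta u+\frac{f(u)}{\eps}.
\end{equation}
The energy measures of a solution $u^\eps$ are
\[
\nu^\eps_t=\Big(\frac\eps2|\nabla u^\eps|^2+\frac{F(u^\eps)}{\eps}\Big)dx .
\]

A family $(\nu_t)_{t\ge0}$ of Radon measures is an \emph{integral Brakke flow} \cite{Br} if it has two properties. First, for a.e.\ $t$ the measure $\nu_t$ is the weight of an integral $n$-varifold with generalized mean curvature $H\in L^2(d\nu_t\,dt)$. Second,
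\begin{equation}\label{brakke}
\int\phi\,d\nu_t\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\big(\phi_t-\phi|H|^2+D\phi\cdot H\big)\,d\nu_t\,dt
\end{equation}
for all $0\le t_1<t_2$ and all nonnegative $\phi\in C_c^\infty(\R^d\times[0,\infty))$.

\begin{theorem}\label{main}
Let $d\ge2$ and suppose that
\begin{equation}\label{cond}
\delta(\eps)=o\big(\eps^2|\log\eps|^2\,\mu(\eps)\big),\qquad\text{that is,}\quad a=o(L).
\end{equation}
Let $u^\eps$ solve \eqref{eq} with $E_\eps(u^\eps(0))\le E_0$. Then every sequence $\eps\to0$ has a subsequence along which the following hold.
\begin{itemize}
\item[(i)] $\nu^\eps_t\to\nu_t$ as Radon measures for every $t\ge0$, and $(\sigma^{-1}\nu_t)$ is an integral Brakke flow.
\item[(ii)] $u^\eps\to u$ in $C([0,t_*];L^1_{\rm loc})$ for every $t_*$, where $u=\pm1$ a.e.\ and $\sigma|Du(t)|\le2\nu_t$.
\end{itemize}
\end{theorem}

Let $\Omega_0$ be bounded and open. Let $\vartheta$ be the viscosity solution of the level set equation of mean curvature flow \cite{CGG,ES} that starts from the signed distance to $\partial\Omega_0$, taken positive in $\Omega_0$ and truncated at $\pm1$.

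\begin{corollary}\label{level}
In Theorem \ref{main}, suppose that $\nu_0^\eps\to0$ locally outside $\partial\Omega_0$, and that $u^\eps(0)\to\operatorname{sign}\vartheta(\cdot,0)$ in $L^1_{\rm loc}$ there. Then for every $t\ge0$, without passing to a subsequence,
\[
u^\eps(t)\to\operatorname{sign}\vartheta(\cdot,t)\quad\text{in }L^1_{\rm loc}\big(\{\vartheta(\cdot,t)\ne0\}\big).
\]
\end{corollary}

Thus the limit is unique whenever the level set flow does not fatten. The next result shows that \eqref{cond} cannot be weakened.

\begin{theorem}\label{sharp}
Let $d\ge2$. Suppose that, along a sequence $\eps\to0$, we have $\lambda\to0$ and $a\ge c_0L$ for some $c_0>0$. Then there are $c,t_*>0$ and radial solutions of \eqref{eq} with bounded energy such that $\nu^\eps_0\to2\sigma\mathcal H^n\llcorner\partial B_1$ and the following holds. For $0<t\le t_*$, every limit point of $\nu^\eps_t$ gives positive mass to a sphere $\partial B_{R}$ with
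\[
R^2\le1-2(1+c)\,n\,t .
\]
In particular, no limit of $(\sigma^{-1}\nu^\eps_t)$ is a Brakke flow.
\end{theorem}

Hence, among weights with $\delta/\mu\to0$, \emph{all limits of solutions with bounded energy are Brakke flows if and only if \eqref{cond} holds}. The range \eqref{cond} contains the scaling of \cite{KK} and the spectral condition of \cite{AKT}, in both of which $a$ is bounded.

The reason for the threshold is as follows. Two layers at distance $s$ attract each other with a force of order $\eps^{-1}e^{-\sqrt2s/\eps}$, so they can persist only if $s\gtrsim\eps L$. On the other hand, two layers at distance $s\lesssim\lambda$ move together more easily than one layer alone, since mass only has to cross the film between them. Such fast films can exist exactly when $\lambda\gtrsim\eps L$. The initial data in Theorem \ref{sharp} have multiplicity two. We do not decide whether fast films can develop from a smooth interface of multiplicity one.

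Section \ref{below} proves Theorem \ref{main} and Corollary \ref{level}. In Theorem \ref{equi} we obtain equipartition of energy with a rate $\eps^\gamma$, from Serre's inequality for positive tensors \cite{Se}. This rate forces the solution to be a single flat layer on most balls of radius $c\eps L$ that meet the interface (Lemma \ref{flat}). Logarithmic separation of layers is familiar for stable and for specially constructed Allen--Cahn solutions \cite{WW,dPG}; here it must be derived from the dissipation alone. It yields the sharp lower bound for the dissipation (Proposition \ref{limit}). It also yields the equation of motion (Theorem \ref{motion}): tested against translations of the layers, \eqref{eq} acts like the Allen--Cahn equation.

The result of \cite{RS} is not available to us, since it requires $d\le3$ and a bound on $\eps^{-1}\int w^2$ that we lack when $a\to\infty$. We therefore prove rectifiability and integrality directly. For this we use the monotonicity formula of \cite{Il93,HT}, a perturbed form of Modica's estimate \cite{Mo} in the spirit of \cite{Ch,RS}, and Allard's constancy argument \cite{Al86,DDG}.

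Section \ref{above} proves Theorem \ref{sharp} by the approximate manifold method of \cite{CP,BX,AKT}. The Appendix contains the auxiliary elliptic estimates and the well-posedness.

\section{Layer dynamics below the threshold}\label{below}
In this section \eqref{cond} holds and $\eps$ is small, so $a\le L$ and $\kappa^{-1}\le CL$. Constants may depend on $d$, $E_0$ and the test functions.

\subsection{Free energy decreasing}
We use the stretched variable $y=x/\eps$ and the measure $dm=\eps^n\,dy$. The operators $\nabla$, $\Delta$, $\dv$ act in $y$. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the product and norm of $L^2(dm)$, and the norms of $L^1$ and $H^k$ are also taken with respect to $dm$. A density $p\,dm$ is regarded as a measure in $x$ through $x=\eps y$. Test functions $\phi$, $X$ are smooth functions of $x$, and $D$ denotes their $x$-derivative.

Put
\[
e(u)=\tfrac12|\nabla u|^2+F(u),\quad \xi(u)=\tfrac12|\nabla u|^2-F(u),\quad T(u)=e(u)I-\nabla u\otimes\nabla u .
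\]
Then $\nu^\eps_t=e(u)\,dm$ and $-\Delta u+f(u)=g:=\eps w$. Since $\dv T(u)=g\nabla u$,
\begin{equation}\label{fv}
\int T(u):DX\,dm=-\la w,X\cdot\nabla u\ra .
\end{equation}
We also define
\[
(\psi_1,\psi_2)_*=\kappa\big(\la\psi_1,\psi_2\ra+a^2\la\nabla\psi_1,\nabla\psi_2\ra\big),\qquad[\psi]^2=(\psi,\psi)_* .
\]
Multiplication by a test function satisfies $[\phi\psi]\le C[\psi]$ and
\begin{equation}\label{comm}
\Big|(\phi\psi_1,\psi_2)_*-\kappa\int\phi\,(\psi_1\psi_2+a^2\nabla\psi_1\cdot\nabla\psi_2)\,dm\Big|\le C\lambda[\psi_1][\psi_2].
\end{equation}

Equation \eqref{eq} reads $\la\eps u_t,\psi\ra=-(w,\psi)_*$. The dissipation is
\[
\D=[w]^2=\int\mathfrak d\,dm,\qquad\mathfrak d=\kappa(w^2+a^2|\nabla w|^2).
\]
By \S\ref{wp} the energy decreases, $\int_0^\infty\D\,dt\le E_0$, and
\begin{equation}\label{local}
\frac d{dt}\nu^\eps_t(\phi)=\nu^\eps_t(\phi_t)-\int\phi\,\mathfrak d\,dm-\la\eps u_t,D\phi\cdot\nabla u\ra+O(\lambda^2\D).
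\end{equation}
Moreover,
\begin{equation}\label{crude}
\|g\|\le C\eps\sqrt{L\D},\qquad\|\eps u_t\|_{H^{-1}}\le C\sqrt{L\D}.
\end{equation}
If $\Psi'=\sqrt{2F}$, then $|s-s'|^2\le C|\Psi(s)-\Psi(s')|$ and $|\nabla\Psi(u)|\le e(u)$. Hence
\begin{equation}\label{transl}
\|u(\cdot+z)-u\|^2\le C|z|\qquad(z\in\R^d).
\end{equation}

\subsection{The approximate solution}
A \emph{state} is a function $u$ with $u+1\in H^2$, $f(u)\in L^2$, $w\in H^1$ and energy at most $E_0$. The solution is a state for a.e.\ $t$. Since $u$ need not be bounded, we replace it by the function $v$ of Lemma \ref{reg}. This function is bounded in $W^{5,\infty}$ by a constant depending only on $d$, and we write
\[
h=-\Delta v+f(v)
\]
for its residual. From now on $e$, $\xi$, $T$ without an argument refer to $v$. For $0<\tau\le\frac13$ we define the \emph{core} of the layers,
\[
\C_\tau=\{y:1-v^2\ge\tau\}.
\]

If $\D\le\eps^{-1/2}$, then $\|g\|^2\le\eps$. Lemmas \ref{reg}, \ref{tail} and \ref{modica} then give, for some $\gamma_1=\gamma_1(d)\in(0,\frac12]$,
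\begin{gather}
\|u-v\|_{H^2}+\|h\|+\|e(u)-e\|_{L^1}+\|T(u)-T\|_{L^1}\le C\sqrt\eps,\label{close}\\
\int_{\R^d\setminus\C_\tau}e\,dm\le C(\tau+\eps),\qquad\|\xi_+\|_{L^1}\le C\eps^{\gamma_1}.\label{tails}
\end{gather}
Set $\gamma_0=\gamma_1/(12n)$. We call a state \emph{regular} if $\D\le\eps^{-\gamma_0}$.

Since $v$ is Lipschitz,
\begin{equation}\label{quantum}
\int_{B_1(y_0)}e\,dy\ge c\tau^{d+2}\qquad\text{for }y_0\in\C_\tau .
\end{equation}
By Fubini's theorem, every measurable set $A$ and every $s\ge1$ therefore satisfy
\begin{equation}\label{vol}
\big|\{y\in A:\dist(y,\C_\tau)\le s\}\big|\le Cs^d\tau^{-d-2}\int_{\{\dist(y,A)\le s+1\}}e\,dy .
\end{equation}

\subsection{Equipartition with an algebraic rate}
For a regular state there are a matrix field $P$ and a vector field $\mathbf f$ such that, for all $X$,
\begin{equation}\label{force}
\int(T-P):DX\,dm=-\int\mathbf f\cdot X\,dm,\quad\|P\|_{L^1}\le C\sqrt\eps,\quad\|\mathbf f\|_{L^1}\le C\sqrt\D .
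\end{equation}
If $a\le1$, take $\mathbf f=w\nabla u$ and $P=T-T(u)$. If $a>1$, let $\bar u$ be a mollification of $u$ at scale $a$, and take
\[
\mathbf f=w\nabla\bar u-(u-\bar u)\nabla w,\qquad P=T-T(u)+\eps w(u-\bar u)I .
\]
The identity follows from \eqref{fv}. The bounds follow from \eqref{close} and from
\[
\|u-\bar u\|^2+a^2\|\nabla\bar u\|^2\le Ca,\qquad\|w\|^2+a^2\|\nabla w\|^2\le Ca\D,
\]
where the first inequality is a consequence of \eqref{transl}.

In the next lemma the balls are taken in the $x$ variable, and $\tilde\nu=e\,dm$.

\begin{lemma}\label{density}
Let $u$ be regular and $1\le\Lambda\le\eps^{-\gamma_1/2}$. There is a set $\mathcal G_\Lambda$ with $\tilde\nu(\R^d\setminus\mathcal G_\Lambda)\le C(1+\sqrt\D)/\Lambda$ such that
\[
s^{-n}\tilde\nu(B_s(x))\le2^{n+1}r^{-n}\tilde\nu(B_r(x))\qquad\text{for }x\in\mathcal G_\Lambda,\quad\eps\le s\le r\le c/\Lambda .
\]
\end{lemma}

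\begin{proof}
The measure $\alpha=\big(|\mathbf f|+\eps^{-\gamma_1}(|P|+\xi_+)\big)dm$ has mass at most $C(1+\sqrt\D)$. Let $\mathcal G_\Lambda$ be the set of $x$ with $\alpha(B_r(x))\le\Lambda\tilde\nu(B_r(x))$ for all $r\le1$. The Besicovitch covering theorem gives the bound for its complement.

Suppose $0\in\mathcal G_\Lambda$. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put
\[
\Theta(r)=r^{-n}\tilde\nu(B_r),\qquad\Theta_\chi(r)=r^{-n}\int\chi(|x|/r)\,d\tilde\nu,\qquad X=\chi(|x|/r)\,x .
\]
Since $\operatorname{tr}T=ne-\xi$, we have
\[
T:DX=\chi\,(ne-\xi)+\frac{|x|}r\chi'\Big(e-\Big(\nabla v\cdot\frac x{|x|}\Big)^2\Big).
\]
As $\chi'\le0$, this identity and \eqref{force} give
\[
r\Theta_\chi'(r)\ge-r^{-n}\int(T:DX+\chi\xi)\,dm\ge-C\Lambda(r+\eps^{\gamma_1})\Theta(r).
\]
Let $\Theta^*=\sup_{[\eps,r]}\Theta$. For $\eps\le s\le r/2$, integration from $2s$ to $r$ yields
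\[
\Theta(s)\le2^n\Theta_\chi(2s)\le2^n\Theta(r)+C\Lambda(r+\eps^{\gamma_1}L)\Theta^* .
\]
For $r/2\le s\le r$ we have $\Theta(s)\le2^n\Theta(r)$ trivially. If $r\le c/\Lambda$, the coefficient of $\Theta^*$ is at most $\frac12$, and the claim follows.
\end{proof}

We now use Serre's inequality \cite{Se}. It states that every compactly supported $C^1$ field $A$ of symmetric, positive semidefinite $d\times d$ matrices satisfies
\begin{equation}\label{serre}
\int_{\R^d}(\det A)^{1/n}\,dy\le C\Big(\int_{\R^d}|\dv A|\,dy\Big)^{d/n}.
\end{equation}

\begin{theorem}\label{equi}
There is $\gamma_2=\gamma_2(d)\in(0,1]$ such that $\|\xi\|_{L^1}\le C\eps^{\gamma_2}$ for every regular state.
\end{theorem}

\begin{proof}
By \eqref{tails} we only have to estimate $\xi_-$. Set
\[
R=\eps^{-\gamma_1/4},\qquad\Lambda=R^{1/(3n)}=\eps^{-\gamma_0},\qquad\tau=R^{-1/(6d)} .
\]
Cover $y$-space by balls $B$ of radius $R$ such that the concentric balls $4B$ have bounded overlap. Since $\xi_-\le e$, the complements of $\C_\tau$ and of $\eps^{-1}\mathcal G_\Lambda$ contribute at most $C(\tau+\Lambda^{-1/2})$ to $\|\xi_-\|_{L^1}$.

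Let $B$ meet $\eps^{-1}\mathcal G_\Lambda$. Lemma \ref{density} with $s=5R\eps$ and $r=c/\Lambda$ gives
\begin{equation}\label{sparse}
\int_{4B}e\,dy\le C\Lambda^nR^n=CR^{d-2/3}.
\end{equation}
The matrix $S=T+\xi_+I$ has the eigenvalue $e+\xi_+$ with multiplicity $n$, and its remaining eigenvalue is $\xi_-$. Hence $S\ge0$ and $(\det S)^{1/d}\ge\xi_-$. Let $\eta\ge0$ be a mollifier supported in the unit ball. Since $\det^{1/d}$ is concave on positive matrices,
\[
\big(\det(\eta*S)\big)^{1/d}\ge\eta*\xi_- .
\]
Also $\dv(\eta*S)=\eta*(h\nabla v)+\nabla\eta*\xi_+$.

Apply \eqref{serre} to $\eta*S$ multiplied by a cutoff between $2B$ and $3B$. We obtain
\[
\Big(\int_{2B}(\eta*\xi_-)^{d/n}dy\Big)^{n/d}\le C\int_{4B}\Big(\frac eR+|h||\nabla v|+\xi_+\Big)dy .
\]
Let $N$ be the part of $2B$ within distance $1$ of $\C_\tau$. By \eqref{vol} and \eqref{sparse}, $|N|^{1/d}\le C\tau^{-2}R^{1-2/(3d)}$. H\"older's inequality gives
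\[
\int_{B\cap\C_\tau}\xi_-\,dy\le\int_N\eta*\xi_-\,dy\le C\tau^{-2}R^{1-2/(3d)}\int_{4B}\Big(\frac eR+|h||\nabla v|+\xi_+\Big)dy .
\]
Multiply by $\eps^n$ and sum over these balls. Since
\[
\|h\nabla v\|_{L^1}+\|\xi_+\|_{L^1}\le C\eps^{\gamma_1}\le C/R,
\]
the sum is at most $CR^{-1/(3d)}$.
\end{proof}

\subsection{The profile of the layers}
Let $k\ge0$ be a radial kernel supported in $B_\rho$, with $\int k\,dy\le1$. For $|s|\le1$ define
\[
\theta_k(s)=\int k(y)\,\frac{1-q(y_d)^2}{(1+s\,q(y_d))^2}\,dy,
\]
and extend $\theta_k$ continuously by constants. Then
\begin{equation}\label{thetak}
0\le\theta_k\le e^{\sqrt2\rho},\qquad|\theta_k'|\le2e^{2\sqrt2\rho}.
\end{equation}
By the addition formula for $\tanh$, every flat layer $p(y)=q(\mathbf n\cdot y+s_0)$ with $|\mathbf n|=1$ satisfies
\begin{equation}\label{planar}
k*\nabla p=\theta_k(p)\nabla p .
\end{equation}

\begin{lemma}\label{flat}
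There is $\beta=\beta(d)\in(0,\gamma_2/20]$ with the following property. Let $\tau=\eps^\beta$ and $\rho=\beta L/10$. Then, for all regular states and all kernels $k$ as above,
\[
\|k*\nabla v-\theta_k(v)\nabla v\|\le C\tau^{1/3}.
\]
\end{lemma}

\begin{proof}
Call $y_0$ \emph{good} if
\[
\int_{B_{2\rho+1}(y_0)}(|\xi|+h^2)\,dy\le\eps^{\gamma_2/2}.
\]
By Theorem \ref{equi}, the points that are not good form a set of $m$-measure at most $C\rho^d\eps^{\gamma_2/2}$. If $y_0$ is good, interpolation with the uniform bounds on $v$ gives $\|\xi\|_{C^2}+\|h\|_{C^1}\le\eps^{\gamma'}$ on $B_{2\rho}(y_0)$, for some $\gamma'=\gamma'(d)>0$. We choose $\beta$ so small that $\eps^{\gamma'/2}\le\tau^{d+10}$.

We use the identities
\begin{equation}\label{bochner}
\nabla\xi=\nabla^2v\,\nabla v-f\nabla v,\qquad\Delta\xi=|\nabla^2v|^2-f^2+fh-\nabla h\cdot\nabla v,
\end{equation}
where $f=f(v)$. Consider the points of $B_{2\rho}(y_0)$ at which $1-v^2\ge\tau^2$, and write $v=q(\mathsf d)$ there. Then
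\[
|\nabla\mathsf d|^2=1+\frac{2\xi}{q'(\mathsf d)^2}=1+O(\eps^{\gamma'}\tau^{-4}),
\]
so $|\nabla v|\ge\tau^2/2$. With $\mathbf n=\nabla v/|\nabla v|$, the identities \eqref{bochner} give
\[
|\nabla^2v-f\,\mathbf n\otimes\mathbf n|^2=|\nabla^2v|^2-f^2-2f\,\frac{\nabla\xi\cdot\mathbf n}{|\nabla v|}=O(\eps^{\gamma'}\tau^{-2}).
\]
Since $q'(\mathsf d)\nabla^2\mathsf d=\nabla^2v-f\,\nabla\mathsf d\otimes\nabla\mathsf d$, it follows that $|\nabla^2\mathsf d|\le C\tau^{d+7}$.

Now let $y_0$ be a good point of $\C_\tau$. Along a ray from $y_0$ we have $|\nabla\mathsf d|\le2$ as long as $1-v^2\ge\tau^2$. Since $|q''|\le\sqrt2\,q'$ and $e^{-4\sqrt2\rho}>\tau$, the inequality $1-v^2\ge\tau^2$ persists on all of $B_{2\rho}(y_0)$. Hence $v$ is within $\tau^{d+6}$ of a flat layer in $C^1(B_{2\rho}(y_0))$.

Let $A$ be the union of the balls $B_\rho(y_0)$ over all such $y_0$. By \eqref{thetak} and \eqref{planar},
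\[
|k*\nabla v-\theta_k(v)\nabla v|\le C\tau^{d+5}\qquad\text{on }A .
\]
By \eqref{vol}, $m(A)\le C\rho^d\tau^{-d-2}$. So $A$ contributes at most $\tau$ to the squared norm.

Outside $A$, both terms involve $\nabla v$ only at points that are not good or lie outside $\C_\tau$. The energy of this set is at most $C\tau$, and $\theta_k^2\le\tau^{-1/3}$. So the complement of $A$ contributes at most $C\tau^{2/3}$.
\end{proof}

We fix these values of $\tau$ and $\rho$ for the rest of the section. Let $K$ be the kernel of $(1-a^2\Delta)^{-1}$, and let $k=K\,\chi(|y|/\rho)$, with $\chi$ as in the proof of Lemma \ref{density}. Condition \eqref{cond} means that $\rho/a\to\infty$. Since $K$ decays exponentially at scale $a$,
\[
\int|(1-a^2\Delta)(K-k)|\,dy\to0 .
\]
Therefore the Fourier transforms satisfy $\hat k=(1+o(1))\hat K$ uniformly. \emph{This is the only place where we need \eqref{cond} rather than $a\le L$.} In particular
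\[
\tilde\kappa:=\frac1\sigma\int_\R\theta_k(q)\,q'^2\,dz=(1+o(1))\,\kappa .
\]

Define the vector fields
\[
W=\kappa^{-1}K*\nabla u,\qquad\widetilde W=\tilde\kappa^{-1}k*\nabla u .
\]
Then, uniformly over all states,
\begin{equation}\label{W}
(W_i,\psi)_*=\la\partial_iu,\psi\ra,\qquad[W]\le C,\qquad[W-\widetilde W]=o(1).
\end{equation}
Indeed, $[W]^2=\kappa^{-1}\la\nabla u,K*\nabla u\ra$. This is at most $\kappa^{-1}\|\nabla u\|^2$, which suffices for $a\le1$. For $a>1$ it equals
\[
\frac1{2\kappa a^2}\int K(z)\,\|u(\cdot+z)-u\|^2\,dz,
\]
which is bounded by \eqref{transl}. The last assertion in \eqref{W} follows from Plancherel's theorem.

Put $\theta^0=1-\theta_k/\tilde\kappa$ and $M=\sup|\theta^0|$, so that $M\le CL\tau^{-1/6}$. The definition of $\tilde\kappa$ says that
\[
\Gamma^0(s)=\int_{-1}^s\theta^0(r)(1-r^2)\,dr
\]
vanishes at $s=1$. Hence $|\Gamma^0|\le CM(1-s^2)^2$ on $[-1,1]$. Set
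\[
\Gamma=\Gamma^0\,\Big(1-\chi\Big(\frac{1-s^2}\tau\Big)\Big),\qquad\theta=\frac{\Gamma'}{1-s^2},
\]
and extend both functions by zero outside $(-1,1)$. They are smooth, $|\theta|\le CM$, and $\theta(v)=\theta^0(v)$ on $\C_\tau$. Lemma \ref{flat}, \eqref{close} and \eqref{tails} now give, for regular states,
\begin{equation}\label{key}
\|\nabla u-\widetilde W-\theta(v)\nabla v\|\le\tau^{1/4}.
\end{equation}

\subsection{The limit layers}
\begin{proposition}\label{limit}
Consider a sequence of states with $\eps\to0$, with bounded $\D$, and with $e(u)\,dm\to\nu$. Then $\sigma^{-1}\nu$ is the weight of an integral varifold with mean curvature $H\in L^2(\nu)$. Moreover,
\begin{equation}\label{lsc}
\la w,X\cdot\nabla u\ra\to\int H\cdot X\,d\nu,\qquad\int\phi|H|^2d\nu\le\liminf\int\phi\,\mathfrak d\,dm
\end{equation}
for $X\in C_c^\infty$, and for $\phi\equiv1$ or $0\le\phi\in C_c^\infty$.
\end{proposition}

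\begin{proof}
A rectifiable varifold is determined by its weight, so we may pass to subsequences. Consider the varifolds with weight $\tilde\nu$ and planes $\nabla v^\perp$, the plane being arbitrary where $\nabla v=0$. Let $V$ be their limit. By \eqref{close} its weight is $\nu$. We have
\[
T=e\,(I-\mathbf n\otimes\mathbf n)-\xi\,\mathbf n\otimes\mathbf n .
\]
So Theorem \ref{equi} and \eqref{fv} show that the first variation of $V$ in the direction $X$ is $-\lim\la w,X\cdot\nabla u\ra$.

\emph{Step 1: the mean curvature.} Put $\psi=\phi|X|^2$. By \eqref{W}, \eqref{comm} and the Cauchy--Schwarz inequality,
\[
2\la w,\phi X\cdot\nabla u\ra\le\int\phi\,\mathfrak d\,dm+\sum_i(W_i,\psi W_i)_*+o(1).
\]
By \eqref{W} and \eqref{key},
\[
\sum_i(W_i,\psi W_i)_*=\la\psi\nabla u,\widetilde W\ra+o(1)=\int\psi\,(1-\theta(v))|\nabla v|^2dm+o(1).
\]
The function $b=\Gamma/(1-s^2)$ satisfies $2Fb'+fb=2F\theta$, as well as $|b'|\le CM$ and $|b|\le CM|1-s^2|$. Multiply $-\Delta v+f(v)=h$ by $\psi\,b(v)$ and use $|\nabla v|^2=2F+2\xi$. This gives
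\[
\Big|\int\psi\,\theta(v)|\nabla v|^2dm\Big|\le CM\big(\|\xi\|_{L^1}+\|h\|+\eps\big)\to0 .
\]
Since $|\nabla v|^2=e+\xi$, we conclude that
\[
2\lim\la w,\phi X\cdot\nabla u\ra\le\liminf\int\phi\,\mathfrak d\,dm+\int\phi|X|^2d\nu .
\]
For $\phi\equiv1$ this shows that $V$ has mean curvature $H\in L^2(\nu)$. Taking the supremum over $X$ gives \eqref{lsc}.

\emph{Step 2: rectifiability.} Fix $s\in(0,\frac13)$ and let $A_\eps=\mathcal G_{1/s}\cap\eps\C_s$. The complement of $A_\eps$ has $\tilde\nu$-measure at most $Cs+o(1)$. By \eqref{quantum} and Lemma \ref{density},
\[
\tilde\nu(B_r(x))\ge cs^{d+2}r^n\qquad\text{for }x\in A_\eps,\quad\eps\le r\le cs .
\]
Let $A$ be the closed set of cluster points of the sets $A_\eps$. Then $\nu$ has positive lower $n$-density on $A$, and $\nu(\R^d\setminus A)\le Cs$. As $s$ is arbitrary, the density is positive $\nu$-a.e. By Allard's theorem \cite{Al72}, \cite[42.4]{Si}, a varifold with this property and with locally bounded first variation is rectifiable.

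\emph{Step 3: integrality.} Choose a point where $V$ has a tangent plane, with multiplicity $\mathsf m$ say, and where the limit of $|\mathbf f|\,dm$ has finite upper $n$-density. This holds $\nu$-a.e. Dilate about this point by $1/r_j$, where $r_j\to0$, and multiply all measures by $r_j^{-n}$. Write $(x',z)$ for the new coordinates, the tangent plane being $\{z=0\}$.

Choose $\eps=\eps_j\ll r_j$ so small that the dilated varifolds converge to the tangent plane, and that the dilated densities $|\xi|$, $|P|$, $h^2$ tend to zero in $L^1$. The right side of \eqref{force} acquires a factor $r_j$, so it tends to zero in $L^1_{\rm loc}$. The convergence of the varifolds shows that the derivatives of $v$ in the directions $x'$ carry no energy in the limit. Hence $T_{il}-e\,\delta_{il}\to0$ in $L^1_{\rm loc}$ for $i<d$ and all $l$.

Let $\mathsf e_j(x')$ be the integral of the dilated energy density against $\chi(|z|)\,dz$. Then $\mathsf e_j\rightharpoonup\mathsf m$. By \eqref{force}, for every cutoff function $\zeta(x')$,
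\[
\nabla_{x'}(\zeta\mathsf e_j)=\dv_{x'}A_j+b_j .
\]
Here $A_j\to0$ in $L^1$, $b_j$ is bounded in $L^1$, and both are supported in $\spt\zeta$. Thus
\[
\zeta\mathsf e_j=\Delta_{x'}^{-1}\dv\dv A_j+\Delta_{x'}^{-1}\dv b_j .
\]
The first term tends to zero in distributions, and also in measure by the weak $(1,1)$ bound for singular integrals. The second is precompact in $L^1_{\rm loc}$. Therefore $\mathsf e_j\to\mathsf m$ locally in measure.

Fix $s\in(0,\frac13)$. By Lemma \ref{tail} and Chebyshev's inequality we can choose points $x_j'$ with $\mathsf e_j(x'_j)\to\mathsf m$ such that the segments $\{x_j'\}\times[-1,1]$ have three properties:
\begin{itemize}
\item the energy outside the core $\C_s$ is at most $Cs$;
\item the energy in $\{|z|\ge\frac14\}$ tends to zero;
\item the integrals of $|\xi|$ and of $|\nabla v|^2-(\partial_dv)^2$ tend to zero.
\end{itemize}
In the stretched variable $\frac12(\partial_dv)^2-F(v)$ is uniformly Lipschitz, so it tends to zero uniformly on these segments. Hence, for large $j$, the core meets the segment only in $\{|z|<\frac12\}$, and $\partial_dv\ne0$ on the core. Each of its components is then a monotone transition between the values $\pm\sqrt{1-s}$, with energy $\sigma+O(s^2)+o(1)$. The number of components is bounded, so $\dist(\mathsf m,\sigma\mathbb Z)\le Cs$. Let $s\to0$.
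\end{proof}

\subsection{Equations of motion}
\begin{theorem}\label{motion}
For every $X\in C_c^\infty(\R^d\times[0,\infty);\R^d)$,
\[
\sup_{0\le t_1\le t_2}\Big|\int_{t_1}^{t_2}\la\eps u_t+w,\,X\cdot\nabla u\ra\,dt\Big|\to0\qquad\text{as }\eps\to0 .
\]
\end{theorem}

\begin{proof}
By \eqref{W} and \eqref{comm},
\[
\la w,X\cdot\nabla u\ra=(w,X\cdot\widetilde W)_*+o(1)\sqrt\D=-\la\eps u_t,X\cdot\widetilde W\ra+o(1)\sqrt\D .
\]
So it remains to estimate $\int\la\eps u_t,Z\ra\,dt$, where
\[
Z=X\cdot(\nabla u-\widetilde W).
\]
We write $\lesssim$ for inequalities up to a constant times a power of $L$. Note that $\|Z\|\lesssim1$, and that $\|Z\|_{H^1}\lesssim1+\|g\|$ by Lemma \ref{reg}.

\emph{Step 1: $Z$ is almost in the range of the linearized operator.} Let $u$ be regular, and put $\Lin=-\Delta+f'(v)$. Define $\omega$ by
\[
\omega(0)=0,\qquad(1-s^2)^3\omega'=-2\Gamma .
\]
Then $|\omega|+|\omega'|\le\tau^{-2}$ and $2F\omega''+3f\omega'=-\theta$. Since $\omega(v)\partial_iv$ is the $i$-th derivative of a function of $v$,
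\[
-\Delta\big(\omega(v)\partial_iv\big)=-\partial_i\big(\omega\,(f-h)+2\omega'\,(F+\xi)\big).
\]
This gives the exact identity
\[
\Lin\big(\omega(v)\,\partial_iv\big)=\theta(v)\,\partial_iv+\partial_i\big(\omega(v)h-2\omega'(v)\xi\big).
\]
Put $Y=\omega(v)\,X\cdot\nabla v$. We have $\|\xi\|^2\le C\|\xi\|_{L^1}\le C\tau^{20}$. Together with \eqref{key} this yields
\[
\|Y\|+\sup|Y|\le C\tau^{-2},\qquad\|\Lin Y-Z\|_{H^{-1}}\le C\tau^{1/4}.
\]

Let $\hat u$ be any other state, and set $\psi=\hat v-v$. Then $\Lin\psi=\hat h-h+O(\psi^2)$. We write
\[
\la\hat u-u,Z\ra=\la\hat u-u-\psi,Z\ra+\la\psi,Z-\Lin Y\ra+\la\Lin\psi,Y\ra,
\]
and obtain
\begin{equation}\label{twostates}
|\la\hat u-u,Z\ra|\lesssim\tau^{1/4}\|\psi\|_{H^1}+\tau^{-2}\big(\|g\|+\|\hat g\|+\|\psi\|^2\big).
\end{equation}

\emph{Step 2: freezing in time.} Put $\Delta t=\eps^{3/2}$. By averaging over $s_0\in(0,\Delta t)$, we find times $s_j=s_0+j\Delta t$ at which the solution is a state and for which $\Delta t\sum_j\D(s_j)\le E_0$. Set
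\[
\Sigma_j=1+\D(s_j)+\D(s_{j+1})+\frac1{\Delta t}\int_{s_j}^{s_{j+1}}\D\,dt .
\]
Then $\Delta t\sum_j\Sigma_j\le C$, where we sum over the steps that meet the time support of $X$.

For $t\in[s_j,s_{j+1}]$, \eqref{crude} gives $\|u(t)-u(s_j)\|_{H^{-1}}\lesssim\sqrt{\eps\Sigma_j}$. By \eqref{diff} this improves to
\begin{equation}\label{step}
\|u(t)-u(s_j)\|_{H^2}+\|v(t)-v(s_j)\|_{H^2}\lesssim\sqrt{\eps\,(\Sigma_j+\D(t))}.
\end{equation}
The same bound follows for $\|Z(t)-Z(s_j)\|_{H^1}$. Hence
\[
\int_{s_j}^{s_{j+1}}\la\eps u_t,Z\ra\,dt=\eps\,\la u(s_{j+1})-u(s_j),Z(s_j)\ra+\mathrm{err}_j,\qquad|\mathrm{err}_j|\lesssim\sqrt\eps\,\Delta t\,\Sigma_j .
\]

If $u(s_j)$ is regular, then \eqref{twostates}, \eqref{step} and \eqref{crude} bound the first term on the right by
\[
\lesssim\big(\tau^{1/4}+\tau^{-2}\sqrt\eps\big)\,\Delta t\,\Sigma_j .
\]
If it is not regular, then $\Sigma_j\ge\eps^{-\gamma_0}$, and \eqref{step} bounds this term by
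\[
\lesssim\Delta t\,\sqrt{\Sigma_j}\le\eps^{\gamma_0/2}\Delta t\,\Sigma_j .
\]
So the sum over all complete steps in $[t_1,t_2]$ is $\lesssim$ a positive power of $\eps$. The at most two incomplete steps contribute
\[
\lesssim\int\sqrt\D\,\big(1+\eps\sqrt\D\big)\,dt\lesssim\sqrt{\Delta t}+\eps .\qedhere
\]
\end{proof}

\subsection{The flow past singularities}
\begin{proof}[Proof of Theorem \ref{main}]
Let $\phi\ge0$ be a test function, and put
\[
B^\eps(t)=\int\phi\,\mathfrak d\,dm-\la w,D\phi\cdot\nabla u\ra .
\]
By \eqref{fv}, $B^\eps\ge-C$. By \eqref{local} and Theorem \ref{motion},
\begin{equation}\label{approxbrakke}
\nu^\eps_t(\phi)\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\big(\nu^\eps_t(\phi_t)-B^\eps(t)\big)\,dt+o(1),
\end{equation}
uniformly for $t_1,t_2$ in bounded sets.

In particular, if $\phi$ does not depend on time, then $\nu^\eps_t(\phi)-Ct$ is nonincreasing up to an error $o(1)$. Apply Helly's argument to a countable dense family of such $\phi$. We obtain a subsequence along which $\nu^\eps_t\to\nu_t$ for all but countably many $t$. A further diagonal subsequence converges for every $t$.

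By Fatou's lemma, $\liminf\D(t)$ is finite for a.e.\ $t$ and has integral at most $E_0$. Proposition \ref{limit} shows that $\sigma^{-1}\nu_t$ is integral at these times, and that $\iint|H|^2d\nu_t\,dt\le E_0$.

Fix $s>0$. Along any subsequence on which $B^\eps(t)+s\D(t)$ is bounded, $\D(t)$ is bounded too. So \eqref{lsc} gives, for a.e.\ $t$,
\[
\liminf\big(B^\eps(t)+s\D(t)\big)\ge\int\big(\phi|H|^2-D\phi\cdot H\big)\,d\nu_t .
\]
Fatou's lemma and \eqref{approxbrakke} yield \eqref{brakke} up to an error $sE_0$. Letting $s\to0$ proves (i).

For (ii), let $\bar u$ be a mollification of $u$ at scale $1+a$ in $y$, and let $\Psi_0(s)=\frac32\int_0^s(1-r^2)_+\,dr$. By \eqref{transl} and \eqref{eq},
\[
\|u-\bar u\|^2+\|(1-\bar u^2)_+\|^2\le C(1+a),\qquad\|\eps\bar u_t\|^2\le C\kappa\D .
\]
Hence $\int|\partial_t\Psi_0(\bar u)|\,dx\le C\sqrt\D$, and the functions $\Psi_0(\bar u)$ are equicontinuous in time with values in $L^1_{\rm loc}(dx)$. Also
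\[
\int|u-\Psi_0(\bar u)|^2dx\le C(\eps+\lambda)\to0 .
\]
At each time, the inequality $|\nabla\Psi(u)|\le e(u)$ gives compactness in $L^1_{\rm loc}(dx)$, and it gives $\sigma|Du|\le2\nu_t$ in the limit. The Arzel\`a--Ascoli theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{level}]
Take any limit as in Theorem \ref{main}. Ilmanen's inclusion theorem \cite[10.7]{Il94} states that the support of a Brakke flow stays inside the level set flow of any compact set that contains it initially. Hence $\spt\nu_t\subset\{\vartheta(\cdot,t)=0\}$.

By (ii), $u$ is then locally constant in space and time on $\{\vartheta\ne0\}$. Every component $O$ of this set meets $\{t=0\}$. Otherwise $(|\vartheta|-s)_+1_O$ would be, for small $s>0$, a nonzero solution of the level set equation with zero initial data, which contradicts uniqueness. Thus $u=\operatorname{sign}\vartheta$ on $\{\vartheta\ne0\}$, independently of the subsequence.
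\end{proof}

\section{Layer dynamics above the threshold}\label{above}
We now assume that $\lambda\to0$ and $a\ge c_0L$. Then
\[
\ell:=\eps/\kappa=(\sigma/2+o(1))\,\lambda .
\]
We work with radial solutions in the unstretched variable $r=|x|$, and a prime denotes $\partial_r$.

\subsection{The approximate manifold}
Let $J=[1-r_1,1+r_1]$, where $r_1>0$ is small. Let $\zeta$ be a cutoff function for $J$ that equals $1$ for $|r-1|\le r_1/2$. In this section
\[
\|\upsilon\|^2=\frac1\eps\int_J\upsilon^2\,dr,\qquad\|\upsilon\|_1^2=\|\upsilon\|^2+\|\eps\upsilon'\|^2,
\]
so that $\sup_J|\upsilon|\le C\|\upsilon\|_1$. The dissipation $\D$ satisfies
\[
\int_J(w^2+\lambda^2w'^2)\,dr\le C\lambda\D .
\]

Put $c_1=4/c_0$ and let $0<r_0\le r_1/4$. The admissible layer positions are
\[
\Omega=\{R=(R_1,R_2):\ |R_1-1|\le r_0,\quad c_1\lambda\le R_2-R_1\le3c_1\lambda\}.
\]
Constants may depend on $c_0$ and $r_1$, but not on $r_0$. For $R\in\Omega$ define
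\[
q_i(r)=q\Big(\frac{r-R_i}\eps\Big),\qquad u^R=q_1-q_2-1,\qquad\Lin=-\eps^2\partial_r^2+f'(u^R),
\]
where $f'$ still denotes the derivative of $f$. Since $R_2-R_1\ge4\eps L$, we have $(1-q_1)(1+q_2)\le C\eps^5$. Therefore
\begin{equation}\label{resid}
-\eps^2(u^R)''+f(u^R)=O(\eps^5),\qquad\Lin q_i'=O(\eps^4).
\end{equation}

The operator $-\partial_z^2+f'(q)$ on $\R$ has the simple lowest eigenvalue $0$, with eigenfunction $\partial_zq$, and a gap above it. A partition of unity at scale $\lambda\gg\eps$ gives the usual coercivity estimate (compare \cite[Theorem 4.2]{CP}): for $\upsilon\in H^1(J)$,
\begin{equation}\label{coer}
\frac1\eps\int_J\big(\eps^2\upsilon'^2+f'(u^R)\upsilon^2\big)dr\ge c\|\upsilon\|_1^2-C\sum_i\Big(\int_J\upsilon q_i'\,dr\Big)^2,
\end{equation}
with absolute constants $c$ and $C$.

\subsection{The coordinate system}
Let $u$ be the solution with initial data $u^R$, where $R=(1,1+2c_1\lambda)$. It is radial by uniqueness, and $\nu^\eps_0\to2\sigma\mathcal H^n\llcorner\partial B_1$. By the implicit function theorem we can write
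\[
u=u^{R(t)}+\upsilon,\qquad\int_J\upsilon\,\zeta q_i'\,dr=0\quad(i=1,2),
\]
as long as $R(t)\in\Omega$ and $\|\upsilon\|_1\le\eta_0$, where $\eta_0$ is a small constant. Let $[0,t_\eps]$ be the largest subinterval of $[0,t_*]$ on which this holds. Note that $R$ is locally absolutely continuous there.

\begin{lemma}\label{remainder}
If $r_1$ and $\eta_0$ are small enough, then on $[0,t_\eps]$
\[
\|\upsilon\|_1^2+\int_0^t\D\le Cr_0,\qquad\|\zeta\upsilon\|_1^2\le C\eps\lambda(1+\D),\qquad|\dot R|\le C\sqrt{a\D}.
\]
\end{lemma}

\begin{proof}
Discard the energy outside $\{|x|\in J\}$ and expand the rest about $u^R$. By \eqref{resid} the linear term is $O(\eps)$. The weight $r^n=1+O(r_1)$ and the higher order terms change the quadratic term by at most $C(r_1+\eta_0)\|\upsilon\|_1^2$, with $C$ depending only on $d$. So \eqref{coer} gives
\[
E_\eps(u)\ge\sigma|\partial B_1|\,(R_1^n+R_2^n)+c\|\upsilon\|_1^2-o(1).
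\]
The initial energy is $2\sigma|\partial B_1|+o(1)$, and the first estimate follows from the energy identity.

By the definition of $w$ and \eqref{resid},
\begin{equation}\label{ell}
\Lin\upsilon=\eps w+\eps^2\,\frac nr\,u'+O(\upsilon^2)+O(\eps^5).
\end{equation}
Multiply by $\zeta^2\upsilon$ and apply \eqref{coer} to $\zeta\upsilon$. We get $\|\zeta\upsilon\|_1^2\le C(\|\eps w\|^2+\eps^2)$, which implies the second estimate.

For $\psi$ supported in $J$, equation \eqref{eq} reads
\begin{equation}\label{radial}
\int u_t\psi\,dr=-\frac1\ell\int\Big(w\psi+\lambda^2w'\psi'-\lambda^2\frac nr\,w'\psi\Big)dr .
\end{equation}
Differentiating the orthogonality conditions gives
\[
|\dot R|\le C\eps\max_i\Big|\int u_t\,\zeta q_i'\,dr\Big| .
\]
By \eqref{radial} and the Cauchy--Schwarz inequality, this is at most $C\sqrt{a\D}$.
\end{proof}

\subsection{Equations of motion}
Define
\[
\psi_i=\ell\,(1-\lambda^2\partial_r^2)^{-1}q_i'=\frac\ell{2\lambda}\,e^{-|\cdot|/\lambda}*q_i' .
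\]
Then $|\psi_i|+\lambda|\psi_i'|\le Ce^{-|r-R_i|/\lambda}$, and
\[
\int_\R q_j'\,\psi_i\,dr=\sigma\,\mathsf G(R_i-R_j)
\]
for an even, positive function $\mathsf G$. The definition of $\kappa$ gives $\mathsf G(0)=1$. Moreover $\mathsf G(s)=e^{-|s|/\lambda}+o(1)$ uniformly, and $|\mathsf G'|\le C/\lambda$. Put
\[
p_i=\frac1\sigma\int\upsilon\,\zeta^2\psi_i\,dr,\qquad\text{so that}\qquad|p_i|\le C\sqrt{\eps\lambda}\,\|\zeta\upsilon\| .
\]

\begin{lemma}\label{ode}
On $[0,t_\eps]$, with $\mathsf G=\mathsf G(R_2-R_1)$,
\begin{align*}
-\dot R_1+\mathsf G\dot R_2+\dot p_1&=\phantom{-}n/R_1+O\big(\lambda(1+\D)\big),\\
-\mathsf G\dot R_1+\dot R_2+\dot p_2&=-n/R_2+O\big(\lambda(1+\D)\big).
\end{align*}
\end{lemma}

\begin{proof}
Multiply \eqref{ell} by $\eps^{-1}\zeta^2q_i'$ and integrate. By \eqref{resid} the left side is $O(\eps^3)$. The terms on the right that involve $\upsilon$ are at most
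\[
C\big(\|\zeta\upsilon\|_1+\eps^{-1}\|\zeta\upsilon\|^2+\eps\big)\le C\lambda(1+\D).
\]
Since $\eps\int q_i'^2\,dr=\sigma$, we obtain
\[
\int w\,\zeta^2q_i'\,dr=(-1)^i\,\frac{n\sigma}{R_i}+O\big(\lambda(1+\D)\big).
\]

Next take $\psi=\zeta^2\psi_i$ in \eqref{radial}. The last term there, and the terms containing derivatives of $\zeta$, are $O(\lambda\sqrt\D)$. Thus
\[
\int u_t\,\zeta^2\psi_i\,dr=-\int w\,\zeta^2q_i'\,dr+O(\lambda\sqrt\D).
\]
On the left we insert $u_t=-\dot R_1q_1'+\dot R_2q_2'+\upsilon_t$ and use
\[
\int\upsilon_t\,\zeta^2\psi_i\,dr=\sigma\dot p_i+\dot R_i\int\upsilon\,\zeta^2\psi_i'\,dr .
\]
By Lemma \ref{remainder}, the last term is at most
\begin{equation}\label{small}
C\,|\dot R|\,a^{-1/2}\|\zeta\upsilon\|\le C\sqrt{\eps\lambda}\,(1+\D).
\end{equation}
Removing the cutoff from $\int\zeta^2q_j'\psi_i\,dr$ causes an error $O(e^{-c/\eps})$, which is negligible.
\end{proof}

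\subsection{The motion of the film}
\begin{proof}[Proof of Theorem \ref{sharp}]
Put $s=R_2-R_1$. The sum of the two equations in Lemma \ref{ode} is
\[
(1+\mathsf G(s))\,\dot s+\dot p_1+\dot p_2=O\big(\lambda(1+\D)\big).
\]
Since $\mathsf G>0$ and $p_i=o(\lambda)$, integration gives
\begin{equation}\label{gap}
|s(t)-2c_1\lambda|\le C\lambda\,(t_*+r_0)+o(\lambda).
\end{equation}

The difference of the two equations is
\[
(1-\mathsf G)(\dot R_1+\dot R_2)+\dot p_2-\dot p_1=-\frac n{R_1}-\frac n{R_2}+O\big(\lambda(1+\D)\big).
\]
We divide by $1-\mathsf G$, which is bounded below on $\Omega$, and integrate in time. After an integration by parts, the terms containing $\dot p_i$ produce boundary terms $o(\lambda)$ and an integrand of size $C|p_i||\dot R|/\lambda$. The latter is bounded as in \eqref{small}. Therefore
\begin{equation}\label{speed}
R_1(t)=1-\int_0^t\frac{n}{(1-\mathsf G)R_1}\,dt'+o(1).
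\end{equation}

Choose first $r_0$, and then $t_*$, small. By Lemma \ref{remainder}, \eqref{gap} and \eqref{speed}, we then have $\|\upsilon\|_1<\eta_0$ on $[0,t_\eps]$, and $R$ stays in the interior of $\Omega$. Hence $t_\eps=t_*$.

On $\Omega$ we have $\mathsf G\ge e^{-3c_1}-o(1)$. By \eqref{speed}, every uniform limit $R$ of the functions $R_1$ satisfies
\[
R\dot R\le-(1+c)\,n,\qquad1+c=(1-e^{-3c_1})^{-1}.
\]
Since $\sup_J|\upsilon|$ is small, $u$ crosses both layers. So every limit of $\nu^\eps_t$ gives positive mass to $\partial B_{R(t)}$.

The level set flow of $\partial B_1$ is $\partial B_{\sqrt{1-2nt}}$. By the inclusion theorem used in the proof of Corollary \ref{level}, the limit is not a Brakke flow.
\end{proof}

\begin{remark}\upshape
For a single spherical layer the same proof, with $\mathsf G$ absent, gives $\dot R=-n/R$. So no other choice of time scale can remove the failure.
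\end{remark}

\section{Appendix}
In \S\S\ref{app1}--\ref{app2} we use the notation of Section \ref{below}.

\subsection{Estimates for the approximate solution}\label{app1}
\begin{lemma}\label{reg}
To every state $u$ one can associate a function $v$, with residual $h=-\Delta v+f(v)$, such that
\begin{gather*}
\|v\|_{W^{5,\infty}}+\|h\|_{W^{4,\infty}}\le C(d),\\
\|u-v\|_{H^2}+\|u^2-v^2\|+\|h\|\le C\|g\| .
\end{gather*}
Moreover $\|\nabla u\|_{H^1}\le C(1+\|g\|)$, and any two states $u$, $\hat u$ satisfy
\begin{equation}\label{diff}
\|u-\hat u\|_{H^2}+\|v-\hat v\|_{H^2}\le C\big(\|u-\hat u\|_{H^{-1}}+\|g\|+\|\hat g\|\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $b$ be a nondecreasing function that vanishes on $[-\frac32,\frac32]$, equals $f$ outside $[-2,2]$, and satisfies $b^2\le bf$. Testing $-\Delta u+f(u)=g$ with truncations of $b(u)$ gives
\begin{equation}\label{large}
\|f(u)\,1_{\{|u|\ge2\}}\|\le\|g\| .
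\end{equation}
Hence $\|\Delta u\|\le C(1+\|g\|)$.

Let $\Phi$ be smooth and compactly supported, with $\Phi(s)=s-f(s)$ for $|s|\le2$. Define
\[
v_0=u,\qquad v_{j+1}=(1-\Delta)^{-1}\Phi(v_j),\qquad v=v_5 .
\]
The kernel of $(1-\Delta)^{-1}$ belongs to $W^{1,1}$, so $\|v_j\|_{W^{j,\infty}}\le C(d)$ for $1\le j\le5$. By \eqref{large}, $\|(1-\Delta)u-\Phi(u)\|\le C\|g\|$. Thus $\|v_1-v_0\|_{H^2}\le C\|g\|$. Since $\Phi$ is Lipschitz, the same bound holds for all successive differences.

Next,
\[
h=\big(\Phi(v_4)-\Phi(v)\big)+\big(\Phi(v)-v+f(v)\big).
\]
The second bracket is bounded by $C(|v|-2)_+\le C(|u|-2)_++C|u-v|$. This gives the bounds on $h$. The bound on $u^2-v^2$ follows from \eqref{large}.

Finally,
\[
\|\Delta(v-\hat v)\|\le C\|v-\hat v\|+\|h\|+\|\hat h\|,
\]
and \eqref{diff} follows by interpolating $L^2$ between $H^{-1}$ and $H^2$.
\end{proof}

\begin{lemma}\label{tail}
Let $0<\tau\le\frac13$, and let $\phi\ge0$ be a bounded Lipschitz function of $y$. Then
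\[
\int_{\R^d\setminus\C_\tau}\phi\,e\,dm\le C\int\big(\tau\phi\,e+|\nabla\phi|\,e+\phi\,h^2\big)\,dm .
\]
\end{lemma}

\begin{proof}
Test $-\Delta v+f(v)=h$ with $\phi\,b(v)$, where $b(s)=s\max(s^2-1,-\tau)$. Everywhere we have $fb\ge b^2$ and $|b||\nabla v|\le Ce$. On $\C_\tau$ we have $b'=-\tau$. Outside $\C_\tau$ we have $b'\ge1$ and $b^2\ge2F$. The claim now follows from $hb\le\frac12h^2+\frac12b^2$.
\end{proof}

\subsection{The positive part of the discrepancy}\label{app2}
\begin{lemma}\label{modica}
There is $\gamma_1=\gamma_1(d)\in(0,\frac12]$ such that $\|\xi_+\|_{L^1}\le C\eps^{\gamma_1}$ for every state with $\|g\|^2\le\eps$.
\end{lemma}

\begin{proof}
Let $s>0$ be small and put $R=s^{-3}$. We claim that
\begin{equation}\label{claim}
|h|+|\nabla h|\le s^3\ \text{ on }B_{2R}(y_0)\qquad\Longrightarrow\qquad\xi(y_0)\le3s .
\end{equation}

Let $y_1\in B_R(y_0)$. For $C_1$ large, the function $\pm v-C_1R^{-2}|y-y_1|^2$ has an interior maximum in $B_R(y_1)$. At this maximum, $\pm f(v)\le Cs^3$. Hence $|v|\le1+Cs^3$ on $B_R(y_0)$, and so $vf(v)\le Cs^3$ there.

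Similarly, the function $\xi+sv^2-C_1R^{-2}|y-y_0|^2$ has an interior maximum in $B_R(y_0)$. Suppose that $\xi(y_0)>3s$. Then $\xi\ge s$ at the maximum, and therefore $|\nabla v|^2\ge2s$. At this point
\[
\nabla\xi=-2sv\nabla v+O(s^3),\qquad\Delta\xi\le-2s|\nabla v|^2-2svf+Cs^3 .
\]
On the other hand, \eqref{bochner} and the inequality $|\nabla^2v|\,|\nabla v|\ge|\nabla\xi+f\nabla v|$ give
\[
\Delta\xi\ge2f\,\frac{\nabla\xi\cdot\nabla v}{|\nabla v|^2}-Cs^3\ge-4svf-Cs^{5/2}.
\]
Together these yield
\[
4s^2\le2s|\nabla v|^2\le2svf+Cs^{5/2}\le Cs^{5/2},
\]
which is false for small $s$. This proves \eqref{claim}.

By interpolation with the bound on $\|h\|_{W^{4,\infty}}$, the hypothesis of \eqref{claim} holds whenever $\int_{B_{2R+1}(y_0)}h^2\,dy\le s^N$, for a suitable $N=N(d)$. It therefore fails only on a set of $m$-measure at most $Cs^{-N-3d}\eps$. Since $\xi$ is bounded and $m(\C_\tau)\le C\tau^{-2}$, Lemma \ref{tail} gives
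\[
\|\xi_+\|_{L^1}\le C\big(\tau+s\tau^{-2}+s^{-N-3d}\eps\big).
\]
Choose $s=\eps^{1/(N+3d+1)}$ and $\tau=s^{1/3}$.
\end{proof}

\subsection{Well-posedness and the local energy identity}\label{wp}
Here $\eps$ is fixed and we use the variable $x$. Equation \eqref{eq} is the gradient flow of $E_\eps$ for $u+1\in H^{-1}(\R^d)$, with the norm $\|\cdot\|_-$ dual to
\[
\Big(\frac\kappa\eps\int\big(\psi^2+\lambda^2|\nabla\psi|^2\big)\,dx\Big)^{1/2}.
\]
The energy is lower semicontinuous in this space. It is also semiconvex, because $f'\ge-1$.

By \cite[Chapter III]{Bz}, there is a unique global solution. It satisfies
\[
E_\eps(u(t))+\int_0^t\D=E_\eps(u_0),\qquad u_t\in L^\infty_{\rm loc}((0,\infty);H^{-1}).
\]
The energy identity and weak continuity imply that $\nabla u$ and $u^2-1$ are continuous in time with values in $L^2$. For a.e.\ $t$ we have $w\in H^1$. The argument for \eqref{large} then gives $f(u)\in L^2$, and so $u+1\in H^2$.

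Let $\psi=\hat u-u$, where $\hat u$ is a time translate of $u$. Then
\[
\frac12\frac d{dt}\|\psi\|_-^2+\eps\int|\nabla\psi|^2+\frac1{2\eps}\int(\hat u^2+u^2)\psi^2\le\frac1\eps\int\psi^2 .
\]
By interpolation, the right side is at most $\frac\eps2\int|\nabla\psi|^2+C_\eps\|\psi\|_-^2$. Taking difference quotients, we see that $\nabla u$ and $u^2-1$ belong to $H^1_{\rm loc}((0,\infty);L^2)$. We may therefore differentiate the localized energy:
\[
\frac d{dt}\nu^\eps_t(\phi)=\nu^\eps_t(\phi_t)+\int\phi\,w\,u_t\,dx-\eps\int u_t\,\nabla\phi\cdot\nabla u\,dx .
\]
By \eqref{eq},
\[
\int\phi\,w\,u_t\,dx=-\frac\kappa\eps\int\phi\,\big(w^2+\lambda^2|\nabla w|^2\big)\,dx+\frac{\kappa\lambda^2}{2\eps}\int w^2\Delta\phi\,dx .
\]
This is \eqref{local}.

\end{document}
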